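\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cR{\mathcal R}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\op{\oplus}
\def\we{\wedge}
\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Conics and rank two sheaves in genus 8]
{Conics and rank two sheaves \\ on Fano threefolds of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Iliev and Manivel: for a prime Fano
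threefold $X$ of genus 8, the second Chern class maps the moduli space of
semistable rank two sheaves with $c_1=1$, $c_2=6$, $c_3=0$ isomorphically
onto the surface of conics, embedded in the intermediate Jacobian of $X$.
The sheaves that are not locally free form a copy of the curve of lines.
The proof uses only classical tools, and it applies to every smooth $X$.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of rank two sheaves with small Chern classes on a Fano
threefold can often be located in the intermediate Jacobian by means of the
second Chern class. The model is Druel's description of $M_Y(2;0,2)$, for a
cubic threefold $Y$, as a blow-up of $J(Y)$ \cite{D}. The usual method has
two parts. Vector bundles are studied through the curves on which their
sections vanish, and the remaining sheaves through their biduals.

\smallskip
For a general prime Fano threefold $X=X_{14}$ of genus 8, Iliev and Manivel
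proved in this way that $c_2$ identifies $M_X(2;1,6)$ with the surface of
conics $F(X)\subset J(X)$ \cite[Theorem 7.2]{IM}. They obtain global
generation from a study of finite subschemes of K3 surfaces, classify the
elliptic sextics on $X$, and construct bundles by projecting to $G(2,5)$.
To embed $F(X)$ in $J(X)$ they use a birational map from $X$ to its
orthogonal cubic threefold $Y$.

Parts of this picture have since been extended to all smooth $X$. Kuznetsov,
Prokhorov and Shramov showed that $F(X)$ is always isomorphic to the surface
$F(Y)$ of lines on $Y$ \cite[Proposition B.6.1]{KPS}. Liu and Zhang
\cite{LZ} recovered the isomorphism $M_X(2;1,6)\simeq F(X)$ by identifying
both sides with moduli spaces of Bridgeland stable objects. Their proof
relies on Kuznetsov's equivalence between components of the derived
categories of $X$ and $Y$ \cite{K}, and on the theory of Serre invariant
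stability conditions on these components.

\smallskip
In this paper we prove the whole statement directly, for every smooth $X$
(Theorem \ref{main}). Let $T$ be the tautological bundle on
$X\subset G(2,6)$. A conic $q$ defines a rank three bundle $R_q$ and a rank
two sheaf $E_q$ by the sequences
$$0\ra R_q\ra T^*\op T^*\ra I_q(1)\ra 0,\qquad
  0\ra R_q^*\ra \cO_X^{\op 5}\ra E_q\ra 0 .$$
The point is that a dimension count reverses this construction. Any
$E\in M_X(2;1,6)$, locally free or not, has five independent sections and
satisfies $h^0(T^*\ot E)\le 28$. Both facts come from Bogomolov's
inequality. Since $5\cdot 6-28=2$, the bundle $T$ has two independent maps
to the kernel of $\cO_X^{\op 5}\ra E$. The relation between these two maps
is a pair of sections of $T^*$, which vanishes on the required conic. Global
generation is then a consequence of the classification, and smoothness of
the moduli space is a comparison of two slopes.

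For the embedding in $J(X)$ we show that incidence of conics and incidence
of lines define the same map from $F(X)=F(Y)$ to its Picard variety. No
birational map is needed.

\smallskip
The dimension count and the comparison of incidence divisors appear to be
new. The other ideas have known sources. The two sequences above are
mutations through $T^*$ and $\cO_X$, operations which also underlie
\cite{LZ}. Proposition \ref{conics} is due to \cite{IM,KPS}, and we reprove
it with the incidence variety of \cite{KPS}. Lemma \ref{eval} is familiar
from K3 surfaces \cite{L,Mk,Yo}, and Brambilla and Faenzi \cite{BF} use such
stable kernels to prove the vanishing of obstructions. Lemma \ref{bogo}
extends the argument given in \cite{IM} for the vanishing of $H^2$ of a
vector bundle. Proposition \ref{nonfree} is again from \cite{IM}, and our
proof of it uses Mukai's uniqueness argument for rigid bundles \cite{Mu1}.
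None of these results is assumed below. The classical theorems that we do
assume are stated where they are first needed.

\section{Preliminaries I : The threefold and its orthogonal cubic}

\subsection{The threefold $X_{14}$}\label{setup}
We work over $\CC$. By Gushel' and Mukai \cite{G,Mu2}, a smooth prime Fano
threefold of genus 8 is a transverse intersection
$$X=G(2,V)\cap\PP(A^\perp)\subset\PP(\we^2V),$$
where $\dim V=6$ and $A\subset\we^2V^*$ is a five dimensional space of skew
forms. We have $\Pic(X)=\ZZ h$, $K_X=-h$, $h^3=14$ and
$H^0(\cO_X(1))=\we^2V^*/A$. In particular $X$ contains no plane and no
quadric surface.

Let $T\subset V\ot\cO_X$ be the tautological subbundle, so that $T^*=T(1)$.
By Bott's theorem, on $G(2,V)$ the bundles $T^*(-k)$ with $1\le k\le 6$
have no cohomology, and $T^*$ has only $H^0=V^*$. The Koszul complex of $X$
then gives
\begin{equation}\label{bott}
H^i(X,T)=0 \ \text{ for all } i,\qquad H^0(X,T^*)=V^*,\qquad H^1(X,T^*)=0 .
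\end{equation}

Chern classes are written as integers, with $h$, a line and a point as
units. It is convenient to replace $c_2$ by $\ch_2=7c_1^2-c_2$. This number
is additive in exact sequences and is unchanged by restriction to a general
hyperplane section. For a sheaf supported in dimension at most one, it is
the degree of the associated 1-cycle. We have
$$\ch_2(\cO_X(\pm1))=7,\qquad \ch_2(T)=\ch_2(T^*)=2 .$$

\emph{Stable} will always mean torsion free and slope stable. When
$c_1=\pm1$ this is equivalent to semistability in either sense. The bundle
$T$ is stable because $H^0(T)=0$. For a rank two sheaf with $c_1=1$,
Riemann-Roch reads $\chi=11-c_2+c_3/2$. So the moduli scheme $M_X(2;1,6)$,
for which $c_3=0$ is understood, parameterizes the stable rank two sheaves
$E$ with
\begin{equation}\label{numbers}
c_1(E)=1,\qquad \ch_2(E)=1,\qquad \chi(E)=5 .
\end{equation}

We write $\Gamma(X)$ and $F(X)$ for the Hilbert schemes of subschemes of $X$
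with Hilbert polynomials $n+1$ and $2n+1$. These subschemes are the lines
and the plane conics, possibly singular or non reduced. For general $X$, it
is classical that $\Gamma(X)$ is a smooth irreducible curve of genus 26
\cite[\S 4.2]{IP}.

\subsection{The cubic threefold}\label{cubic}
The orthogonal cubic $Y\subset\PP(A)$ is defined by the Pfaffian. We recall
the following well known fact (compare \cite{Pu,K}).

\begin{lemma}\label{Ysmooth}
Every form in $Y$ has rank four, and $Y$ is a smooth cubic threefold.
\end{lemma}

\begin{proof}
The affine tangent space to $G(2,V)$ at $x$ is $T_x\we V$. So transversality
says that $T_x\not\subset\ker a$ for all $x\in X$ and all non zero $a\in A$.
If $a$ had rank two, the four other equations of $X$ would have a common
zero on the fourfold $G(2,\ker a)$, which is excluded. If $a$ has rank four,
the differential of the Pfaffian at $a$ is, up to a non zero scalar,
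$b\mapsto b|_{\ker a}$. It does not vanish on $A$, since $\ker a$ is not a
point of $X$.
\end{proof}

Let $Z$ be $X$ or $Y$, and let
$F\stackrel{p}{\leftarrow}\cC\stackrel{e}{\ra}Z$ be a flat family of curves
$\cC_t\subset Z$ over a smooth connected projective surface with a base
point $o$. It defines the Abel-Jacobi morphism $\alpha_Z:F\ra J(Z)$, which
sends $t$ to the class of $\cC_t-\cC_o$. The correspondence $p_*e^*$ defines
a homomorphism $\beta_Z:J(Z)\ra\Pic^0(F)$, dual to $\Alb(F)\ra J(Z)$. Since
Abel-Jacobi maps commute with correspondences,
\begin{equation}\label{incid}
\beta_Z\alpha_Z(t)=D^Z_t-D^Z_o,\qquad\text{where }\
D^Z_t=p_*e^*[\cC_t]\in\Pic(F).
\end{equation}
We need the following results on cubic threefolds, see
\cite[Theorems 7.8, 11.19, 12.37]{CG}, \cite{Be} or \cite[Chapter 5]{Hu}.

\medskip
{\it The Hilbert scheme $F(Y)$ of lines on a smooth cubic threefold is a
smooth irreducible surface. The map $\alpha_Y:F(Y)\ra J(Y)$ is a closed
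embedding and induces an isomorphism $\Alb(F(Y))\simeq J(Y)$.}

\medskip\noindent
By duality $\beta_Y$ is an isomorphism, so $\beta_Y\alpha_Y$ is a closed
embedding.

\section{Preliminaries II : Two lemmas on stable sheaves}\label{stab}

A very general hyperplane section $S$ of $X$ is a K3 surface with
$\Pic(S)=\ZZ h$ \cite{Mo}. By Maruyama's theorem \cite{Mar}, a slope
semistable rank two sheaf on $X$ remains so on a general hyperplane section.
Given $E\in M_X(2;1,6)$, we can therefore choose such an $S$ with $E_S$ and
$T_S$ stable, and we always do so. On $S$, Riemann-Roch reads
$\chi=2\rk+\ch_2$.

The following standard facts hold on $X$ and on $S$. A torsion free sheaf
with $c_1=1$ is stable if and only if its subsheaves of smaller rank have
$c_1\le0$. One with $c_1=-1$ is stable if and only if its non zero
subsheaves have $c_1\le-1$. A torsion free sheaf is stable if and only if
its dual is. Stable sheaves are simple. A non zero map between stable
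sheaves of the same slope is injective and induces an isomorphism of
biduals.

\begin{lemma}\label{eval}
Let $G$ be a stable sheaf on $X$ with $c_1(G)=1$, and let $H\subset H^0(G)$
be a subspace with $\dim H>\rk G$. Then $H\ot\cO_X\ra G$ is surjective in
codimension one. Its kernel $N$ is reflexive and stable, with $c_1(N)=-1$.
\end{lemma}

\begin{proof}
A globally generated torsion free sheaf $B$ with $c_1(B)\le0$ is trivial.
Indeed, $r=\rk B$ general sections give inclusions
$\cO_X^{\op r}\subset B\subset B^{**}$. Their composite is an isomorphism in
codimension one, hence an isomorphism.

The image of $H\ot\cO_X$ has more sections than its rank, so it is not
trivial and has $c_1\ge1$. By stability it agrees with $G$ in codimension
one, and $c_1(N)=-1$. The sheaf $N$ is reflexive because $G$ is torsion
free. If a saturated subsheaf $N'\subset N$ has $c_1(N')\ge0$, then
$(H\ot\cO_X)/N'$ is trivial by the first paragraph, and hence so is $N'$.
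As $H^0(N)=0$, this forces $N'=0$.
\end{proof}

\begin{lemma}\label{bogo}
On $X$ or on $S$, let $E$ be a stable sheaf with $c_1(E)=1$, and let $G$ be
a stable vector bundle with $c_1(G)=-1$. If $\ch_2(E)+\ch_2(G)>0$, then
$\Ext^1(E,G)=0$.
\end{lemma}

\begin{proof}
Consider an extension $0\ra G\ra B\ra E\ra0$. Bogomolov's inequality
\cite[Theorems 3.4.1 and 7.3.1]{HL} says that a slope semistable sheaf with
$c_1=0$ has $\ch_2\le0$. So $B$ has a subsheaf $B'$ with $c_1(B')\ge1$.
The image of $B'$ in $E$ has $c_1\le 1$, and $c_1(B'\cap G)\le-1$ unless
$B'\cap G=0$. Hence $B'\cap G=0$, and $B'\ra E$ is an isomorphism in
codimension one. It follows that $G\ra(B/B')^{**}$ is an isomorphism in
codimension one, hence an isomorphism. This splits the extension.
\end{proof}

\section{Conics on $X_{14}$ and lines on the cubic}

\subsection{The surface of conics}\label{surface}
Let $W\subset V$ have dimension four. The scheme $X\cap G(2,W)$ is the zero
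scheme of the sections $W^\perp\subset H^0(T^*)$. It is cut out by one
quadric in the projective space $\PP(\we^2W\cap A^\perp)$, whose dimension
equals that of the vector space
$$L_W=\ker(A\ra\we^2W^*).$$
As $X$ contains no plane and no quadric surface, there are two cases:

\medskip
{\it Either $\dim L_W=2$ and $X\cap G(2,W)$ is a conic, or $\dim L_W\le1$
and $X\cap G(2,W)$ is a subscheme of a line.}

\medskip\noindent
Let $F\subset G(2,A)\times G(4,V)$ be the scheme of pairs $(L,W)$ such that
the map $L\ra\we^2W^*$ is zero.

\begin{proposition}\label{conics}
The maps $(L,W)\mapsto X\cap G(2,W)$ and $(L,W)\mapsto\PP(L)$ are
isomorphisms from $F$ to $F(X)$ and to $F(Y)$. In particular $F(X)$ is a
smooth irreducible surface.
\end{proposition}

\begin{proof}
By the two cases above, the schemes $X\cap G(2,W)$ form a flat family of
conics in a $\PP^2$-bundle over $F$. Conversely, let $q\subset X$ be a
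conic. The bundle $T^*|_q$ is globally generated of degree two, so it has
$h^1=0$ and $h^0=4$. The kernel of $V^*\ra H^0(T^*|_q)$ has dimension
exactly two. Otherwise $q$ would span a plane of the form $G(2,3)$, and this
plane would lie in $X$. Write the kernel as $W^\perp$. Then
$q=X\cap G(2,W)$, and the sequences
\begin{gather*}
0\ra W^\perp\ra V^*\ra H^0(T^*|_q)\ra0,\\
0\ra L_W\ra A\ra\we^2W^*\ra H^0(\cO_q(1))\ra0
\end{gather*}
are exact. By cohomology and base change they define subbundles $W$ and
$L_W$ over $F(X)$. This gives the inverse of $F\ra F(X)$.

A form vanishing on $W$ has zero Pfaffian, so we also have a morphism
$F\ra F(Y)$. Let $\ell=\PP(L)$ be a line in $Y$. The kernels of its forms
make up a rank two subbundle $K\subset V\ot\cO_\ell$. Let $W\subset V$ be
their span. If $a,b$ is a basis of $L$, $v\in\ker a$ and $w\in\ker b$, then
both $a$ and $b$, hence all of $L$, vanish on $(v,w)$. By continuity $L$
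also vanishes on two vectors from the same kernel. Thus $L$ vanishes on $W$,
and $\dim W\le4$.

The rank four bundle $(V\ot\cO_\ell)/K$ carries a nondegenerate form with
values in $\cO_\ell(1)$, so it has degree two. Hence $(W\ot\cO_\ell)/K$ has
degree two as well. It embeds in $V^*\ot\cO_\ell(1)$, so its rank is at
least two. Therefore $\dim W=4$ and $(L,W)\in F$.

A four dimensional isotropic subspace for a form of rank four contains the
kernel and is its own orthogonal. So $(L,W)$ is the only point over $\ell$.
A tangent vector to the fiber is a map $u:W\ra V/W$ such that
$a(uw,w')+a(w,uw')=0$ for all $a\in L$ and $w,w'\in W$. For $a\neq 0$ and
$w\in\ker a$ this gives $a(uw,W)=0$, so $uw=0$. Since the kernels span $W$,
we get $u=0$. Thus $F\ra F(Y)$ is a surjective closed embedding, and it is
an isomorphism because $F(Y)$ is reduced.
\end{proof}

\subsection{The Abel-Jacobi map}
From now on we identify $F$, $F(X)$ and $F(Y)$. We apply the notation of
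\ref{cubic} to the universal conic and to the universal line over $F$.

\begin{proposition}\label{AJ}
We have $\beta_X\alpha_X=\beta_Y\alpha_Y$. Consequently
$\alpha_X:F(X)\ra J(X)$ is a closed embedding.
\end{proposition}

\begin{proof}
The second assertion follows from the first, since $\beta_Y\alpha_Y$ is a
closed embedding. Both maps $F\ra\Pic^0(F)$ send $o$ to $0$, so they are
determined by their action on $H_1$. This action depends only on the
cohomology classes of the universal curves. The spaces $A$ with $X$ smooth
form a connected open subset of $G(5,\we^2V^*)$, over which $X$, $Y$ and $F$
vary in smooth families. We may therefore assume that $X$ is general.

\smallskip
{\it General position}. Regard $A$ as a general linear map
$\CC^5\ra\we^2V^*$. For two distinct points $(L,W)$ and $(L_0,W_0)$ of $F$,
the numbers
$$i=\dim(L\cap L_0),\qquad j=\dim(W\cap W_0)-2$$
lie in $\{0,1\}$. The pairs of type $(i,j)$ in
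$(G(2,5)\times G(4,V))^2$ form a variety of dimension $28-2i-3j$. Such a
pair lies in $F\times F$ when the map $A$ annihilates
$L\ot\we^2W+L_0\ot\we^2W_0$. This amounts to $24-i(1+2j)$ independent linear
conditions. So for general $A$, the pairs of type $(i,j)$ in $F\times F$
have dimension at most
$$4-i-3j+2ij .$$
This is at most $2$ if $j=1$, and it is $3$ for the type $(1,0)$. For the
type $(0,0)$, the two conics meet only if $W\cap W_0$ is a point of $X$,
which is one more linear condition.

Fix a general point $t_0=(L_0,W_0)$ of $F$. By this count, the open set
$F^0\subset F$ where $W+W_0=V$ has finite complement. Moreover a general
conic misses the conic of $t_0$, and a general line misses the line of
$t_0$.

\smallskip
{\it The incidence divisors}. We now regard $L$ and $W$ as vector bundles on
$F$. On $F^0$ the intersection $P=W\cap W_0$ is a rank two bundle, and
$\det P\simeq\det W$ because $W/P\simeq V/W_0$. Put $B=A/L_0$, a space of
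dimension three. The forms in $L$ and in $L_0$ vanish on $P$, so we have a
complex
$$L\stackrel{u}{\lra}B\ot\cO_{F^0}\stackrel{v}{\lra}\det P^* .$$

The preimage of the conic of $t_0$ in the universal conic is defined by the
conditions $T_x=P$ and $x\in X$. So it projects isomorphically to the zero
scheme of $v$. The preimage of the line of $t_0$ in the universal line
$\PP(L)$ is defined by $u(a)=0$. Since $u$ vanishes nowhere on $F^0$, this
preimage projects isomorphically to the zero scheme of $\we^2u$. Both
preimages have dimension at most one, and each is locally defined by two
equations in a Cohen-Macaulay threefold. They are therefore Cohen-Macaulay
curves which represent $e^*[\cC_{t_0}]$ \cite[Proposition 7.1]{Fu}. Hence
the zero schemes of $v$ and $\we^2u$ are divisors on $F^0$, of classes
$D^X_{t_0}$ and $D^Y_{t_0}$.

Identify $\we^2B$ with $B^*$. The transpose of $v$ and the map $\we^2u$ then
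give two line subbundles
$$(\det P)(D^X_{t_0})\subset B^*\ot\cO_{F^0},\qquad
  (\det L)(D^Y_{t_0})\subset B^*\ot\cO_{F^0}.$$
At the generic point each is the annihilator of $u(L)$, so they coincide.
As $\Pic(F^0)=\Pic(F)$, we obtain
$$D^X_{t_0}-D^Y_{t_0}=c_1(L)-c_1(W).$$
The right hand side does not depend on the general point $t_0$. By
\eqref{incid} the morphism $\beta_X\alpha_X-\beta_Y\alpha_Y$ is constant,
and it vanishes at $o$.
\end{proof}

\section{The sheaves in $M_X(2;1,6)$}

\subsection{From conics to sheaves}
Let $q=X\cap G(2,W)$ be a conic. Since $q$ is the zero scheme of
$W^\perp\subset H^0(T^*)$, the wedge product gives an exact sequence
\begin{equation}\label{R}
0\ra R_q\ra W^\perp\ot T^*\ra I_q(1)\ra0 .
\end{equation}
The conic is a local complete intersection of codimension two, so $R_q$ is a
vector bundle. It has rank three, $c_1(R_q)=1$ and $\ch_2(R_q)=4-5=-1$.

\begin{lemma}\label{Rq}
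The bundle $R_q$ is stable, $h^0(R_q)=5$, $H^1(R_q)=0$, and $R_q^*$ has no
cohomology.
\end{lemma}

\begin{proof}
The sheaves $T$ and $I_q$ have no cohomology. So $R_q(-1)$ has none, and
neither has its Serre dual $R_q^*=\we^2R_q(-1)$. A subsheaf of $R_q$ of rank
$k=1,2$ with $c_1\ge1$ would give a non zero section of $(\we^kR_q)(-1)$.
Hence $R_q$ is stable.

The plane spanned by $q$ is cut out in $\PP(A^\perp)=\PP^9$ by the linear
forms in $W^\perp\we V^*$. So $W^\perp\ot V^*$ maps onto the seven
dimensional space $H^0(I_q(1))$. By \eqref{bott} we get $h^0(R_q)=12-7=5$
and $H^1(R_q)=0$.
\end{proof}

By Lemma \ref{eval}, the map $H^0(R_q)\ot\cO_X\ra R_q$ is surjective in
codimension one. Its transpose is therefore injective, and we define $E_q$
by
\begin{equation}\label{E}
0\ra R_q^*\ra H^0(R_q)^*\ot\cO_X\ra E_q\ra0 .
\end{equation}

\begin{proposition}\label{Eq}
The sheaf $E_q$ belongs to $M_X(2;1,6)$ and satisfies $\Ext^2(E_q,E_q)=0$.
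In the Chow group of $X$ we have
\begin{equation}\label{c2}
c_2(E_q)=[q]+h^2-2c_2(T).
\end{equation}
\end{proposition}

\begin{proof}
The sheaf $E_q$ has projective dimension at most one and is locally free in
codimension one, so it is torsion free. Its dual is the kernel of
$H^0(R_q)\ot\cO_X\ra R_q$, which is stable by Lemma \ref{eval}. So $E_q$ is
stable. It has the invariants \eqref{numbers} by \eqref{E} and Lemma
\ref{Rq}. From \eqref{R} we get $c_2(R_q)=2c_2(T)-[q]$, and from \eqref{E}
we get $c_2(E_q)=h^2-c_2(R_q)$.

The space $\Ext^2(E_q,E_q)$ is Serre dual to the middle term of the exact
sequence
$$\Hom(R_q^*,E_q(-1))\ra\Ext^1(E_q,E_q(-1))\ra H^0(R_q)\ot H^1(E_q(-1)).$$
The left term vanishes because $R_q^*$ and $E_q(-1)$ are stable, of slopes
$-1/3>-1/2$. The right term vanishes because, by \eqref{E}, the space
$H^1(E_q(-1))$ embeds in $H^2(R_q^*(-1))=H^1(R_q)^*=0$.
\end{proof}

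\subsection{From sheaves to conics}

\begin{lemma}\label{count}
If $E\in M_X(2;1,6)$, then $h^0(E)\ge5$ and $h^0(T^*\ot E)\le28$.
\end{lemma}

\begin{proof}
By Serre duality and Lemma \ref{bogo}, $H^2(E)^*=\Ext^1(E,\cO_X(-1))=0$.
Hence $h^0(E)\ge\chi(E)=5$.

In the same way $H^1(S,T_S^*\ot E_S)^*=\Ext^1_S(E_S,T_S)=0$. Hence
$$h^0(T_S^*\ot E_S)\le\chi(T_S^*\ot E_S)=8+(2\cdot2+14+2\cdot1)=28 .$$
The kernel of the restriction map $H^0(T^*\ot E)\ra H^0(T_S^*\ot E_S)$ is
$H^0(T\ot E)=\Hom(T^*,E)$. A non zero map $T^*\ra E$ would be injective,
with a cokernel supported in dimension at most one and having
$\ch_2=1-2<0$. This is impossible, so the restriction map is injective.
\end{proof}

\begin{proposition}\label{onto}
Every $E\in M_X(2;1,6)$ is isomorphic to $E_q$ for some conic $q\subset X$.
\end{proposition}

\begin{proof}
Choose a subspace $H\subset H^0(E)$ of dimension five, and let $E'\subset E$
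be the subsheaf it generates:
\begin{equation}\label{N}
0\ra N\ra H\ot\cO_X\ra E'\ra0 .
\end{equation}
By Lemma \ref{eval}, the quotient $E/E'$ is supported in dimension at most
one, and $N$ is a stable reflexive sheaf of rank three with $c_1(N)=-1$.
Since $N$ is locally free outside a finite set,
\begin{equation}\label{ineq}
\ch_2(N^*)=\ch_2(N)=-\ch_2(E')\ge-\ch_2(E)=-1 .
\end{equation}
Tensor \eqref{N} with $T^*$. By \eqref{bott} and Lemma \ref{count},
$$\dim\Hom(T,N)\ge5\cdot6-28=2 .$$

Take two independent maps, and let $I$ be the image of their sum
$T\op T\ra N$. The stability of $N$ and of $T$ gives
$-\frac12\rk I\le c_1(I)\le-1$. So $c_1(I)=-1$, and $I$ is stable of rank
two or three. If the rank were two, both maps would be isomorphisms
$T\ra I^{**}$, hence proportional. So the rank is three, and $I$ agrees with
$N$ in codimension one. The kernel of $T\op T\ra I$ is reflexive of rank one
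with $c_1=-1$, so it is $\cO_X(-1)$. Dualizing, and using $I^*=N^*$, we get
an exact sequence
$$0\ra N^*\ra T^*\op T^*\stackrel{f}{\lra}\cO_X(1).$$

The map $f$ is the wedge product with two sections $f_0,f_1\in V^*$ of
$T^*$. They are independent, since the stable sheaf $N^*$ cannot contain
$T^*$. Write $\langle f_0,f_1\rangle=W^\perp$ and $q=X\cap G(2,W)$. The
image of $f$ is $I_q(1)$. By \ref{surface}, $q$ is a conic or a subscheme of
a line. But $\ch_2(N^*)=4-7+\ch_2(\cO_q)$, so \eqref{ineq} gives
$\ch_2(\cO_q)\ge2$. Thus $q$ is a conic, $N^*=R_q$, and $N=R_q^*$.

The map $H^*\ra H^0(R_q)$ obtained by dualizing \eqref{N} has kernel
$\Hom(E',\cO_X)$, which is zero because $E'$ is stable of positive slope.
Both spaces have dimension five, so this map is an isomorphism. It
identifies \eqref{N} with \eqref{E}, and therefore $E'\simeq E_q$. Finally
$E'=E$, since these two sheaves have the same Hilbert polynomial.
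\end{proof}

A stable sheaf with $\Ext^2(E,E)=0$ is a smooth point of its moduli scheme
\cite[Corollary 4.5.2]{HL}. So Propositions \ref{Eq} and \ref{onto} give:

\begin{corollary}\label{smooth}
The scheme $M_X(2;1,6)$ is smooth. Each of its sheaves is globally generated
and has $h^0=5$.
\end{corollary}

\subsection{Lines and singular sheaves}
On a line $\lambda\subset X$ we have
$T^*|_\lambda=\cO_\lambda\op\cO_\lambda(1)$. So there is a surjection
$T^*\ra\cO_\lambda$, unique up to a scalar. Its kernel $E^\lambda$ is
stable, satisfies \eqref{numbers}, and fails to be locally free exactly
along $\lambda$.

\begin{proposition}\label{nonfree}
The map $\lambda\mapsto E^\lambda$ is a closed embedding of $\Gamma(X)$ in
$M_X(2;1,6)$. Its image is the set of sheaves that are not locally free.
\end{proposition}

\begin{proof}
Suppose that $E=E_q$ is not locally free. Its singular set is the degeneracy
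locus of the map $R_q^*\ra\cO_X^{\op5}$. If this locus were finite, its
length would be $c_3(E)=0$ by the Porteous formula
\cite[Theorem 14.4]{Fu}. So it contains a curve, and $E_S$ is not locally
free. The stable bundle $G=(E_S)^{**}$ then has $\ch_2(G)\ge2$, whence
$$\chi(G^*\ot T_S^*)=8+(2\ch_2(G)-14+2\cdot 2)>0 .$$
By Serre duality there is a non zero map $G\ra T_S^*$ or $T_S^*\ra G$. It is
an isomorphism, so we obtain a non zero map $E\ra T_S^*$. Since
$\Ext^1(E,T)=0$ by Lemma \ref{bogo}, this map lifts to a map $E\ra T^*$,
which is injective by stability.

Now $H^0(E)$ is a hyperplane $v^\perp\subset V^*$, and it generates $E$. So
$T^*/E$ is the cokernel of $v^\perp\ot\cO_X\ra T^*$. This is the structure
sheaf of the subscheme where $v\in T_x$, namely the linear space
$\PP((v\we V)\cap A^\perp)$. As $c_1(T^*/E)=0$ and $\ch_2(T^*/E)=1$, this
linear space is a line $\lambda$, and $E=E^\lambda$.

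The quotients $T^*\ra\cO_\lambda$ form a flat family over $\Gamma(X)$,
because $h^0(T|_\lambda)=1$ and $h^1(T|_\lambda)=0$. So
$\lambda\mapsto E^\lambda$ is an injective morphism, which factors through
the Quot scheme of $T^*$. A family of lines is the scheme-theoretic support
of the corresponding quotient, so $\Gamma(X)$ embeds in the Quot scheme. It
remains to see that the tangent map $\delta$ in
$$\Hom(E,E)\ra\Hom(E,T^*)\ra\Hom(E,\cO_\lambda)
\stackrel{\delta}{\lra}\Ext^1(E,E)$$
is injective for $E=E^\lambda$. This holds because
$\Hom(E,T^*)=\Hom(T^*,T^*)$ is spanned by the inclusion.
\end{proof}

\section{The main result}

Fix $E_0\in M_X(2;1,6)$. We write $c_2:M_X(2;1,6)\ra J(X)$ for the map that
sends $E$ to the Abel-Jacobi class of the cycle $c_2(E)-c_2(E_0)$.

\begin{theorem}\label{main}
Let $X$ be a smooth prime Fano threefold of genus 8, with orthogonal cubic
$Y$.
\begin{enumerate}
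\item The surface of conics $F(X)$ is smooth, irreducible and isomorphic to
$F(Y)$. The Abel-Jacobi map embeds it in $J(X)$.
\item The map $c_2$ is an isomorphism from $M_X(2;1,6)$ onto a translate of
$F(X)\subset J(X)$.
\item The sheaves that are not locally free form a copy of $\Gamma(X)$ in
this surface. For general $X$ it is a smooth curve of genus 26.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is given by Propositions \ref{conics} and \ref{AJ}, and (3) by
Proposition \ref{nonfree}.

For (2), let $p:F\times X\ra F$ be the projection. The universal conic is
flat over $F$, so the sequence \eqref{R} on $F\times X$ defines a vector
bundle $\cR$ whose restrictions are the $R_q$. By Lemma \ref{Rq}, $p_*\cR$
is a vector bundle with fibers $H^0(R_q)$. The map
$\cR^*\ra p^*(p_*\cR)^*$ is injective on each $\{q\}\times X$, so its
cokernel is flat over $F$. Hence $q\mapsto E_q$ is a morphism
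$$\varepsilon:F(X)\lra M_X(2;1,6).$$

It is surjective by Proposition \ref{onto}. By \eqref{c2} the composite
$c_2\circ\varepsilon$ is a translate of $\alpha_X$, so $\varepsilon$ is
injective by Proposition \ref{AJ}. Its target is smooth by Corollary
\ref{smooth}. A bijective morphism of smooth irreducible complex varieties
is an isomorphism. So $\varepsilon$ is an isomorphism, and $c_2$ is a
translate of the closed embedding $\alpha_X\circ\varepsilon^{-1}$.
\end{proof}

\begin{thebibliography}{KPS}

\bibitem[Be]{Be} A. Beauville, {\it Les singularit\'es du diviseur $\Theta$
de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$},
Lecture Notes in Math. 947, Springer, 1982, 190--208.

\bibitem[BF]{BF} M. C. Brambilla, D. Faenzi, {\it Moduli spaces of rank 2
ACM bundles on prime Fano threefolds}, Michigan Math. J. 60 (2011);
arXiv:0806.2265.

\bibitem[CG]{CG} C. H. Clemens, P. Griffiths, {\it The intermediate Jacobian
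of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem[D]{D} S. Druel, {\it Espace des modules des faisceaux de rang 2
semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique
de $\PP^4$}, Int. Math. Res. Not. 2000, no. 19, 985--1004.

\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer,
1998.

\bibitem[G]{G} N. P. Gushel', {\it On Fano varieties of genus 8}, Russian
Math. Surveys 38 (1983), 192--193.

\bibitem[Hu]{Hu} D. Huybrechts, {\it The geometry of cubic hypersurfaces},
Cambridge Univ. Press, 2023.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces
of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[IM]{IM} A. Iliev, L. Manivel, {\it Pfaffian lines and vector
bundles on Fano threefolds of genus 8}, J. Algebraic Geom. 16 (2007),
499--530; arXiv:math/0504595.

\bibitem[IP]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, {\it Fano varieties},
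Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[K]{K} A. Kuznetsov, {\it Derived categories of cubic and $V_{14}$
threefolds}, Proc. Steklov Inst. Math. 246 (2004); arXiv:math/0303037.

\bibitem[KPS]{KPS} A. Kuznetsov, Yu. Prokhorov, C. Shramov, {\it Hilbert
schemes of lines and conics and automorphism groups of Fano threefolds},
Japan. J. Math. 13 (2018), 109--185; arXiv:1605.02010.

\bibitem[L]{L} R. Lazarsfeld, {\it Brill-Noether-Petri without
degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[LZ]{LZ} Z. Liu, S. Zhang, {\it A note on Bridgeland moduli spaces
and moduli spaces of sheaves on $X_{14}$ and $Y_3$}, arXiv:2106.01961.

\bibitem[Mk]{Mk} E. Markman, {\it Brill-Noether duality for moduli spaces of
sheaves on K3 surfaces}, J. Algebraic Geom. 10 (2001); arXiv:math/9901072.

\bibitem[Mar]{Mar} M. Maruyama, {\it Boundedness of semi-stable sheaves of
small ranks}, Nagoya Math. J. 78 (1980), 65--94.

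\bibitem[Mo]{Mo} B. G. Moishezon, {\it Algebraic homology classes on
algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 225--268.

\bibitem[Mu1]{Mu1} S. Mukai, {\it On the moduli space of bundles on K3
surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984),
Oxford Univ. Press, 1987, 341--413.

\bibitem[Mu2]{Mu2} S. Mukai, {\it Biregular classification of Fano 3-folds
and Fano manifolds of coindex 3}, Proc. Natl. Acad. Sci. USA 86 (1989),
3000--3002.

\bibitem[Pu]{Pu} P. J. Puts, {\it On some Fano-threefolds that are sections
of Grassmannians}, Indag. Math. 44 (1982), 77--90.

\bibitem[Yo]{Yo} K. Yoshioka, {\it Some examples of Mukai's reflections on
K3 surfaces}, J. Reine Angew. Math. 515 (1999), 97--123.

\end{thebibliography}

\end{document}
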